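\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calY}{\mathcal{Y}}

\begin{document}
\title[Degenerate K3 Surfaces of Degree Two]{A Short Proof of the Classification of Degenerate K3 Surfaces of Degree Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Thompson's classification of the central fibres in relative log canonical models of degenerations of K3 surfaces of degree two. The equations of the fibre are read off from a four-dimensional Gorenstein algebra, and its singularities from the poles of a two-form. The proof also brings to light two non-normal unigonal cases that are missing from the original statement, and we show that both occur. \end{abstract}

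\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of Thompson's theorem \cite[Theorem 3.1]{tho}, which describes the central fibre in the relative log canonical model of a semistable degeneration of K3 surfaces of degree two.

The theory of such degenerations goes back to Kulikov \cite{kul}, Persson \cite{per} and Persson-Pinkham \cite{pp}, and in the polarised setting to Shepherd-Barron \cite{sb}. In degree two, limiting surfaces were found by Shah \cite{shah} using geometric invariant theory and by Friedman \cite{fri} using Hodge theory. Thompson's result differs from these in that the polarisation is prescribed on the whole family, so one may not pass to a more convenient limit. Its first half is as follows.

\begin{theorem} \label{short} Let $\pi\colon X \to \Delta$ be a semistable degeneration of K3 surfaces with trivial canonical bundle, and let $H$ be an effective nef divisor, flat over $\Delta$, with $H_t^2 = 2$. Then the central fibre of the relative log canonical model of $(X,H)$ has one of the following forms:
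\begin{itemize}
\item \textup{(Hyperelliptic)} $\{z^2 = f_6(x_i)\} \subset \Proj_{(1,1,1,3)}[x_1,x_2,x_3,z]$;
\item \textup{(Unigonal)} $\{z^2 - f_6(x_i,y) = f_2(x_i) = 0\} \subset \Proj_{(1,1,1,2,3)}[x_1,x_2,x_3,y,z]$, with $f_6(0,0,0,1) \neq 0$.
\end{itemize}
\end{theorem}

The second half determines the possible equations for each Type of degeneration. We prove both halves in Theorem \ref{main}. One correction is unavoidable: the list in \cite{tho} omits the unigonal fibres that are irreducible but not normal. We add these, and prove in Proposition \ref{exist} that they occur. Every other restriction asserted in \cite[Theorem 3.1]{tho} is proved here, some in a sharper form.

The original proof works one component of $X_0$ at a time. It uses the theory of linear systems on anticanonical pairs, develops a parallel theory for elliptic ruled surfaces, removes fixed double curves by birational modifications, and ends in a case analysis whose details are given in \cite[Chapter 3]{thesis}. We need none of these steps. Instead we work on the contracted fibre $Y$ as a whole. In Section \ref{ringsect} we find sections of degrees $1$, $1$ and $2$ with no common zero on $Y$. The quotient of the section ring by them is a Gorenstein algebra of dimension four over $\C$, and Theorem \ref{short} follows at once, for all Types simultaneously. In Section \ref{polesect} one application of a vanishing theorem relates the Type to the poles of the two-form on $Y$. These poles are visible in the equations, and Section \ref{proofsect} reads off the classification from them.

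\section{Background Material} \label{backsect}

We work throughout under the hypotheses of \cite{tho}. The disc $\Delta$ has coordinate $t$ and may be shrunk whenever necessary.

\begin{assumption} \label{ass} $\pi\colon X \to \Delta$ is a proper flat morphism from a complex manifold with $\omega_X \cong \calO_X$. The fibres $X_t$ with $t \neq 0$ are K3 surfaces, and $X_0$ is a reduced normal crossing divisor with K\"ahler components. The divisor $H$ on $X$ is effective, nef and flat over $\Delta$, and $H_t^2 = 2$ for $t \neq 0$. \end{assumption}

The Type of $X_0$ is defined by the following result, of which we state only the part that we need. A rational curve with one node counts as a cycle of rational curves.

\begin{theorem} \label{kulikov} \textup{\cite{kul,per,fm}} Let $V$ run over the normalised components of $X_0$, and let $D \subset V$ be the preimage of the double locus. Then one of the following holds:
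\begin{itemize}
\item[(I)] $X_0$ is smooth, so that $D = 0$;
\item[(II)] every $D$ is a smooth elliptic curve or a disjoint union of two such curves;
\item[(III)] every $D$ is a cycle of rational curves.
\end{itemize} \end{theorem}

As in \cite{tho}, the relative log canonical model is supplied by the vanishing and base point free theorems for complex spaces \cite[Theorems 2.1 and 3.3]{anc}; see also \cite[Theorem 2]{sb}. The first gives
\begin{equation} \label{vanish} R^i\pi_*\calO_X(nH) = 0 \quad \text{for all } i, n > 0. \end{equation}
The second gives a proper bimeromorphic morphism
\[ \phi\colon X \longrightarrow X^c = \mathbf{Proj}_{\Delta} \bigoplus_{n \geq 0} \pi_*\calO_X(nH) \]
onto a normal space, with $\calO_X(H) = \phi^*\calL$ for a relatively ample line bundle $\calL$. We also use Grauert-Riemenschneider vanishing \cite{tak}: if $\mu$ is a proper bimeromorphic morphism with smooth source $V$, then $R^i\mu_*\omega_V = 0$ for $i > 0$.

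Finally we recall some facts about normal double points $\{z^2 = f(u,v)\}$, giving the branch curve $\{f = 0\}$ the same label as its double cover. The rational double points (RDP's) correspond to the A-D-E curve singularities. A normal Gorenstein surface singularity is \emph{simple elliptic}, or a \emph{cusp}, when the exceptional set of its minimal resolution is a smooth elliptic curve, or a cycle of rational curves, respectively. By \cite{sai,kar,lau}, the simple elliptic double points are
\begin{equation} \label{forms} \tilde{E}_7\colon\ f = uv(v-u)(v-\lambda u), \qquad \tilde{E}_8\colon\ f = v(v-u^2)(v-\lambda u^2), \end{equation}
where $\lambda \neq 0,1$, with Milnor numbers $9$ and $10$. The double cusps are the singularities $T_{2,q,r}\colon f = u^q + v^r + \lambda u^2v^2$, where $\lambda \neq 0$ and either $q = 3$, $r \geq 7$ or $q \geq 4$, $r \geq 5$. Note that $f$ has multiplicity three for $\tilde{E}_8$ and $T_{2,3,r}$, and multiplicity four in the other cases.

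\section{Degenerate K3 Surfaces of Degree Two}

We can now state the classification in full.

\begin{theorem} \label{main} Under Assumption \ref{ass}, the surface $Y = \phi(X_0)$ is hyperelliptic or unigonal, in the sense of Theorem \ref{short}. Furthermore:
\begin{itemize}
\item If $Y$ is hyperelliptic, then $f_6 = g^2h$ with $g$ and $h$ reduced. The curve $G = \{g = 0\}$ has at worst nodes. The curve $B = \{h = 0\}$ avoids these nodes and meets $G$ with multiplicity at most two at each point. The pair $(G,B)$ is described by a row of Table \ref{tab1} belonging to the Type of $X_0$, and all singularities of $B$ not named in that row are A-D-E.
\item If $Y$ is unigonal, then the conic $Q = \{f_2 = 0\} \subset \Proj^2$ is reduced. For a suitable choice of $y$, the surface is described by a row of Table \ref{tab2} belonging to the Type of $X_0$, and all isolated singularities of $Y$ not named in that row are RDP's.
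\end{itemize}
\end{theorem}

\begin{table}[ht]
\caption{Hyperelliptic fibres.}
\label{tab1}
\begin{tabular}{|c|c|c|p{8.2cm}|}
\hline
Type & Name & $\deg g$ & Description \\
\hline
I & h & $0$ & $B$ has at worst A-D-E singularities. \\
\hline
II & 0h & $0$ & $B$ has one $\tilde{E}_7$, or else one or two $\tilde{E}_8$'s. \\
& 1 & $1$ & $|G \cap B| = 4$. The quartic $B$ may have one $\tilde{E}_7$. \\
& 2 & $2$ & $G$ is smooth and $|G \cap B| = 4$. \\
& 3 & $3$ & $G$ is smooth. \\
\hline
III & 0h & $0$ & $B$ has exactly one $T_{2,q,r}$, where $q = 3$, $r \geq 7$ or $q \geq 4$, $r \geq 5$. \\
& 1 & $1$ & $|G \cap B| \leq 3$. \\
& 2 & $2$ & $G$ is a line pair, or $G$ is smooth and $|G \cap B| \leq 3$. \\
& 3 & $3$ & $G$ has at least one node. \\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Unigonal fibres. Here $q(x_i)$ is a quadratic form.}
\label{tab2}
\begin{tabular}{|c|c|c|p{7.7cm}|}
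\hline
Type & Name & $Q$ & Description \\
\hline
I & u & Smooth & $Y$ has at worst RDP's. \\
\hline
II & 0u & Smooth & $Y$ is normal, with one or two $\tilde{E}_8$'s. \\
& 2u & Smooth & $f_6 = y^2(y+q)$, and $q|_Q$ has four simple zeros. \\
& 4 & $l_1l_2 = 0$ & $\{l_1 = l_2 = f_6 = 0\}$ is three distinct points. Each component of $Y$ is normal, with at most one $\tilde{E}_8$. \\
\hline
III & 0u & Smooth & $Y$ is normal, with exactly one $T_{2,3,r}$, $r \geq 7$. \\
& 2u & Smooth & $f_6 = y^2(y+q)$, and the zeros of $q|_Q$ have multiplicities $(2,1,1)$ or $(2,2)$. \\
& 4 & $l_1l_2 = 0$ & $\{l_1 = l_2 = f_6 = 0\}$ is one double and one simple point. Either or both of the curves $\{l_i = f_6 = 0\}$ may be non-reduced. \\
\hline
\end{tabular}
\end{table}

\begin{remark} The names are those of \cite{tho}, apart from II.2u and III.2u. These two rows belong to case (B2) of the proof given there, which is asserted to yield only the hyperelliptic rows II.2 and III.2. In the other direction, \cite{tho} allows $\tilde{E}_7$ in row II.0u and $T_{2,q,r}$ with $q \geq 4$ in row III.0u, and Theorem \ref{main} excludes both. \end{remark}

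\subsection{Relation to Other Results}

The closest treatment besides \cite{tho} is Laza's study \cite{laza} of stable pairs of degree two, which combines geometric invariant theory with results of Friedman and Harbourne on anticanonical pairs. Surfaces as in rows II.2u and III.2u are not themselves new. They appear in case 2 of \cite[Theorem 4.3]{shah}, and give the strata $U_3$ and $\xi$ in \cite[Section 1.3]{laza}.

Our methods also have precedents. Computing a graded ring by cutting down to a curve is Reid's hyperplane section principle, which Franciosi, Pardini and Rollenske \cite{fpr} apply to singular surfaces of general type. The curve in our case has genus two. Canonical rings of degenerate genus two curves were found by Mendes Lopes \cite[Theorem 3.7]{ml}, and those of reduced Gorenstein curves with ample canonical bundle are computed case by case in \cite[Section 3]{cfpr}. We do not use these results: a duality argument of Cayley-Bacharach type (Lemma \ref{params}) makes it unnecessary to know what the curve looks like. The vanishing argument in Proposition \ref{poles} is borrowed from the proof of the Koll\'ar-Shokurov connectedness theorem \cite[Theorem 5.48]{km}. For normal surfaces, that proposition should be compared with the work of Umezu \cite{ume}.

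\section{The Ring of a Degenerate Fibre} \label{ringsect}

In this section we prove Theorem \ref{short}. Give $Y$ the scheme structure of the fibre $\{t = 0\} \subset X^c$, and put $L = \calL|_Y$ and $R = \bigoplus_{n \geq 0} H^0(Y,L^n)$. We begin with some standard properties of $Y$ (compare \cite{sb} and \cite[Section 2]{laza}).

\begin{lemma} \label{basic} $Y$ is a reduced connected Gorenstein surface with $\omega_Y \cong \calO_Y$ and $L.L = 2$. We have $H^1(Y,L^n) = 0$ for all $n \in \Z$, and $h^0(Y,L^n) = n^2+2$ for $n > 0$. A general element of $R_1$ vanishes on no component of $Y$. \end{lemma}
\begin{proof} Since $\omega_X \cong \calO_X$, Grauert-Riemenschneider vanishing gives $R^i\phi_*\calO_X = 0$ for $i > 0$. Thus $X^c$ has rational singularities, so it is Cohen-Macaulay with $\omega_{X^c} = \phi_*\omega_X \cong \calO_{X^c}$ \cite[Section 5.1]{km}. By adjunction, $Y$ is Gorenstein with $\omega_Y \cong \calO_Y$. Pushing forward
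\[ 0 \longrightarrow \calO_X \stackrel{t}{\longrightarrow} \calO_X \longrightarrow \calO_{X_0} \longrightarrow 0 \]
gives $\phi_*\calO_{X_0} = \calO_Y$ and $R^i\phi_*\calO_{X_0} = 0$ for $i > 0$. Hence $Y$ is reduced and connected, and $H^i(Y,L^n) = H^i(X_0,\calO_{X_0}(nH))$.

By flatness, $\chi(Y,L^n) = \chi(X_t,\calO_{X_t}(nH_t)) = n^2+2$, so $L.L = 2$. For $n > 0$ the higher cohomology vanishes, by \eqref{vanish} and the same sequence twisted by $nH$. Serre duality then gives $H^1(Y,L^n) = 0$ for $n < 0$. For $n = 0$ we have $h^0 = h^2 = 1$ and $\chi = 2$, so $h^1 = 0$. Finally, as $H$ is flat, the element of $R_1$ that defines $H|_{X_0}$ vanishes on no component. \end{proof}

The vanishing of all the groups $H^1(Y,L^n)$ says that $R$ is Cohen-Macaulay, and its canonical module is then $\bigoplus_n H^0(Y,\omega_Y \otimes L^n) \cong R$ \cite[Section 5.1]{gw}. So $R$ is a Gorenstein ring of dimension three, with Hilbert series
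\begin{equation} \label{hilb} 1 + \sum_{n > 0} (n^2+2)s^n = \frac{1+s^3}{(1-s)^3}. \end{equation}

Fix a general $x_1 \in R_1$ and let $C = \{x_1 = 0\} \subset Y$. This is a Gorenstein curve with $\omega_C \cong L|_C$ and $L.C = 2$. By Lemma \ref{basic}, $H^0(C,L^n) = R_n/x_1R_{n-1}$ for all $n$. In particular $h^0(C,\calO_C) = 1$, so $C$ is connected.

\begin{lemma} \label{finite} The base locus of $|L|$ is finite. \end{lemma}
\begin{proof} As $L.L = 2$, the surface $Y$ has at most two components. As $\dim R_1 = 3$, the restriction of $R_1$ to one of them has dimension at least two. Hence $C$ has an irreducible component $M$ that is not contained in the base locus.

Suppose that the base locus contains an irreducible curve $F$. Then $L.C = 2$ forces $C = M + F$ as cycles, with $L.M = 1$. So $C$ is generically reduced and, being Cohen-Macaulay, reduced. The elements of the two-dimensional space $H^0(C,L) = R_1/\C x_1$ all vanish on $F$, so this space injects into $H^0(M,L)$. All of its elements vanish at a point of $M \cap F$, and some nonzero element vanishes at a second point of $M$ as well. This contradicts $L.M = 1$. \end{proof}

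\begin{lemma} \label{params} There exist $x_2 \in R_1$ and $y \in R_2$ such that $x_1, x_2, y$ have no common zero on $Y$. \end{lemma}
\begin{proof} By Lemma \ref{finite}, a general $x_2$ cuts out a Cartier divisor $W \subset C$ of length two. The sequences $0 \to L^{n-1}|_C \to L^n|_C \to L^n|_W \to 0$ have coboundary maps
\[ \delta\colon H^0(W,L^n) \longrightarrow H^1(C,L^{n-1}), \]
which commute with multiplication by elements of $R$. Since $h^0(C,\calO_C) = 1$, there is an $e \in H^0(W,\calO_W)$ with $\delta(e) \neq 0$. By Serre duality the pairing
\[ H^0(C,L^2) \times H^1(C,L^{-1}) \longrightarrow H^1(C,L) \]
is perfect, so there is a $y \in R_2$ with $\delta(ye) = y\,\delta(e) \neq 0$. In particular $y|_W \neq 0$. On the other hand $\delta(y|_W) = 0$, because $y|_W$ extends to $C$. Thus $y|_W$ and $ye$ are linearly independent, and so span $H^0(W,L^2)$. This means that $y$ generates $L^2|_W$, so it has no zero on $W$. \end{proof}

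\begin{proof}[Proof of Theorem \ref{short}] By Lemma \ref{params}, the elements $x_1,x_2,y$ form a homogeneous system of parameters for the Gorenstein ring $R$. So $R$ is a free module over the polynomial ring $\C[x_1,x_2,y]$, and $A = R/(x_1,x_2,y)$ is an Artinian Gorenstein algebra. By \eqref{hilb}, the Hilbert series of $A$ is
\[ (1+s)(1+s^3) = 1 + s + s^3 + s^4. \]
Choose $x_3 \in R_1$ and $z \in R_3$ whose images span $A_1$ and $A_3$. As $A$ is Gorenstein, the pairing $A_1 \times A_3 \to A_4$ is perfect. Hence $1, x_3, z, x_3z$ is a basis of $A$, and therefore of $R$ over $\C[x_1,x_2,y]$.

Writing $x_3^2$ and $z^2$ in this basis gives two relations. They generate all relations, since the quotient of $\C[x_1,x_2,x_3,y,z]$ by them is already spanned over $\C[x_1,x_2,y]$ by the same four monomials. After completing the square in $z$, they take the form
\[ f_2(x_i) = cy, \qquad z^2 = f_6(x_i,y), \]
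with $c \in \C$ and $f_2 \neq 0$. If $c \neq 0$, we eliminate $y$ and find that $Y = \mathrm{Proj}\,R$ is hyperelliptic. Suppose that $c = 0$. Since $L$ is an ample line bundle, the elements of $R$ of odd degree have no common zero on $Y$. So $(0:0:0:1:0) \notin Y$, which says that $f_6(0,0,0,1) \neq 0$, and $Y$ is unigonal. \end{proof}

\section{Fibres of Types I, II and III} \label{polesect}

We next explain how the Type of $X_0$ can be seen on $Y$. Let $\Omega$ be a generator of $\omega_X$, and hence of $\omega_{X^c}$. The residue $\omega$ of $\Omega/t$ generates $\omega_Y$. Fix a component $S$ of the normalisation of $Y$, and let $E$ be the divisor of poles of $\omega$ on $S$.

Since $X^c$ is normal, $\phi$ is an isomorphism over a general point of each component of $Y$. So there is a normalised component $V$ of $X_0$ with a birational morphism $\mu\colon V \to S$. On $V$ the residue of $\Omega/t$ has divisor $-D$, where $D$ is as in Theorem \ref{kulikov}. In particular, $E = \mu_*D$ is reduced. Call a point of $S - E$ \emph{special} if it is neither a smooth point nor an RDP.

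\begin{prop} \label{poles} According to the Type of $X_0$, the following holds.
\begin{itemize}
\item[(I)] $E = 0$ and there are no special points.
\item[(II)] $E$ is smooth or empty, and the special points are simple elliptic. The number of components of $E$ plus the number of special points is one or two.
\item[(III)] Either $E = 0$ and there is exactly one special point, which is a cusp; or $E$ is a cycle of rational curves and there are no special points.
\end{itemize} \end{prop}
\begin{proof} As $\calO_V(-D) \cong \omega_V$, we have $R^1\mu_*\calO_V(-D) = 0$, so $\calO_S \to \mu_*\calO_D$ is surjective. Thus the reduced image $\Sigma = \mu(D)$ satisfies $\calO_{\Sigma} = \mu_*\calO_D$. It follows that $D \to \Sigma$ has connected fibres and is an isomorphism wherever it is finite. So distinct connected components of $D$ have disjoint images, and an elliptic component is either embedded or contracted to a point. A cycle is either contracted to a point or mapped onto a cycle. Indeed, each contracted chain becomes a node, because a function on $D$ near such a chain is just a pair of functions on the two adjacent branches taking the same value at its ends.

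The one-dimensional part of $\Sigma$ is $E$. If $p \notin \Sigma$, then $K_V$ is trivial near $\mu^{-1}(p)$, so $p$ is smooth or an RDP. By Theorem \ref{kulikov}, it only remains to show that an isolated point $p \in \Sigma$ is simple elliptic in Type II and a cusp in Type III.

Near $\mu^{-1}(p)$ we have $K_V = -D'$, where $D' \subset \mu^{-1}(p)$ is a smooth elliptic curve or a cycle respectively. A $(-1)$-curve $F$ over $p$ has $F.D' = 1$, so it is either a component of the cycle or meets $D'$ transversely in one smooth point. Contracting $F$ therefore preserves this description, and we may suppose that the resolution of $p$ is minimal. Then an exceptional curve $F \not\subset D'$ has $F.D' = -F.K_V \leq 0$, so it is disjoint from $D'$. As the exceptional set is connected, it equals $D'$. \end{proof}

In our application $E$ will be a double cover of a curve $G$, and the following lemma transfers the information from $E$ to $G$.

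\begin{lemma} \label{local} Let $\gamma$ and $h$ be holomorphic functions near $0 \in \C^2$ with $\gamma(0) = 0$, and put $G = \{\gamma = 0\}$. Suppose that $E = \{\gamma = w^2 - h = 0\} \subset \C^2 \times \C$ is a reduced curve with at worst nodes. Then either
\begin{itemize}
\item[(a)] $G$ is smooth at $0$, and $h|_G$ vanishes there to order $m \leq 2$; or
\item[(b)] $G$ has a node at $0$, and $h(0) \neq 0$.
\end{itemize}
The curve $E$ is smooth over $0$ precisely when \textup{(a)} holds with $m \leq 1$. \end{lemma}
\begin{proof} If $h(0) \neq 0$, then $E \to G$ is \'etale. If $G$ is smooth, then $E$ is the plane curve $w^2 = h|_G$. The claims are clear in both cases. Suppose then that $G$ is singular and $h(0) = 0$. Since $E$ has embedding dimension at most two, $h$ must be part of a coordinate system $(u,h)$. Then $E$ is the plane curve $\gamma(u,w^2) = 0$, whose equation has no linear part and has quadratic part a multiple of $u^2$. Such a point is neither smooth nor a node. \end{proof}

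\section{Proof of Theorem \ref{main}} \label{proofsect}

By Theorem \ref{short}, $Y$ is hyperelliptic or unigonal. In each case we compute $E$ from the equations and apply the results of Section \ref{polesect}.

\begin{proof}[Proof in the hyperelliptic case] As $Y$ is reduced, $f_6 \neq 0$. Write $f_6 = g^2h$ with $h$ reduced. Over a standard chart of $\Proj^2$ with coordinates $u,v$, the normalisation of $Y$ is $\{w^2 = h\}$, where $z = gw$. Up to a unit,
\begin{equation} \label{omega} \omega = \frac{du \wedge dv}{z} = \frac{1}{g} \cdot \frac{du \wedge dv}{w}. \end{equation}
The last factor generates the canonical sheaf of $\{w^2 = h\}$, so $E = \{g = w^2 - h = 0\}$. (If $h$ is constant, the normalisation has two components, and we work on either.)

Suppose first that $\deg g = 0$, so that $Y = S$ and $E = 0$. Proposition \ref{poles} gives rows I.h and III.0h, and shows that in Type II there are one or two simple elliptic points. To obtain row II.0h, assume that there are two and that one is an $\tilde{E}_7$. Their multiplicities on the sextic $B$ add up to at least seven, so the line joining them is a component of $B$. By \eqref{forms}, this line meets the residual quintic with multiplicity at least three at each of the two points. It is therefore a component of the quintic too, which is impossible as $B$ is reduced.

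Now suppose that $\deg g > 0$. Then $E \neq 0$, so by Proposition \ref{poles} either $X_0$ has Type II and $E$ is smooth, or $X_0$ has Type III and $E$ is nodal and singular. Lemma \ref{local}, with $\gamma = g$, turns this into the stated conditions on $G$ and $G \cap B$. In particular, a point of $B$ lying on $G$ has multiplicity at most two on $B$, so it is smooth or of type $A_n$.

Away from $G$, Proposition \ref{poles} shows that the singularities of $B$ are A-D-E, except for at most one $\tilde{E}_7$ or $\tilde{E}_8$ in Type II. By B\'ezout's theorem, the Milnor numbers of $B$ are at most $(\deg h - 1)^2 \leq 9$. So the exception can only be an $\tilde{E}_7$, with $\deg h = 4$. This completes Table \ref{tab1}. \end{proof}

\begin{proof}[Proof in the unigonal case] Since $R$ is reduced, so is the conic $Q$. After changing the generator $y$, we may assume that $f_6 = y^3 + a(x_i)y + b(x_i)$. The only point of $Y$ at which all the $x_i$ vanish is $P = (0:0:0:1:1)$. The slice $z = y$ is a chart of the ambient space at $P$, and on it the equation $y^2 = f_6$ can be solved for $y$ near $1$. So near $P$ the surface $Y$ is the cone $\{f_2 = 0\} \subset \C^3$. If $Q$ is smooth, then $P$ is an $A_1$ singularity. Otherwise it is a normal crossing point, over which $E$ is smooth. We may therefore disregard $P$ and work in the charts $x_i = 1$.

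Choose a component $Q' \cong \Proj^1$ of $Q$. Over $Q'$, the polynomial $f_6$ is a monic cubic in $y$ whose coefficients are binary forms. Write it as $g^2h$, with $h$ reduced and with $g$ and $h$ monic. Then either $g = 1$ or, after translating $y$ by a quadratic form in the $x_i$, we have $g = y$ and $h = y + q(x_i)$. The part of the normalisation lying over $Q'$ is the irreducible surface $S = \{w^2 = h\}$. As $h$ is monic of degree at most three in $y$, it has multiplicity at most three everywhere. So every special point is an $\tilde{E}_8$ or a $T_{2,3,r}$.

Suppose that $Q$ is smooth. Then \eqref{omega} holds with $u$ a local coordinate on $Q$ and $v = y$, so $E = \{g = w^2 - h = 0\}$. If $g = 1$, then $Y = S$ and Proposition \ref{poles} gives rows I.u, II.0u and III.0u. If $g = y$, then $S$ is smooth away from $P$, and $E$ is the double cover $w^2 = q$ of $Q$. As $q|_Q$ has degree four, Proposition \ref{poles} and Lemma \ref{local} give rows II.2u and III.2u.

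Finally, suppose that $f_2 = l_1l_2$ and $Q' = \{l_1 = 0\}$. Taking the residue along $l_1l_2 = 0$ introduces a factor $l_2$ into the denominator of \eqref{omega}, so
\[ E = \{l_2g = w^2 - h = 0\}. \]
Thus $E \neq 0$. By Proposition \ref{poles}, Type I is excluded, and $S$ has at most one special point in Type II and none in Type III. Let $\Lambda$ be the $y$-line $\{l_1 = l_2 = 0\}$, and apply Lemma \ref{local} with $\gamma = l_2g$. If $g = 1$, then $G = \Lambda$, so the cubic $f_6|_{\Lambda}$ has three simple roots in Type II, and one double and one simple root in Type III. If $g = y$, then $G$ has a node at $l_2 = y = 0$. So $X_0$ has Type III and $h$ does not vanish at the node, whence $f_6|_{\Lambda} = y^2h|_{\Lambda}$ again has one double and one simple root. Applying this to both choices of $Q'$ gives rows II.4 and III.4, and completes the proof of Theorem \ref{main}. \end{proof}

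\subsection{The Two Additional Cases}

We finish by showing that the correction to the list in \cite{tho} is necessary. This is not used in the proof above.

\begin{prop} \label{exist} Every surface $Y = \{f_2 = 0,\ z^2 = y^2(y+q)\}$ as in row \textup{II.2u} or \textup{III.2u} is equal to $\phi(X_0)$ for a degeneration of the corresponding Type satisfying Assumption \ref{ass}. \end{prop}
\begin{proof} For row II.2u we can write down $X$ explicitly. Choose a sextic form $k(x_i)$ such that $qk$ has only simple zeros on $Q$, and let
\[ \calY = \{f_2 = 0,\ z^2 = y^2(y+q) + t^2k\} \subset \Proj(1,1,1,2,3) \times \Delta. \]
This threefold has trivial canonical sheaf. It is singular along the disjoint curves $\{P\} \times \Delta$ and $\Gamma = \{y = z = t = 0\} \cong Q$, and is smooth at all other points of its central fibre. Let $X$ be the blow-up of $\calY$ along both curves. As they are curves of hypersurface double points, $\omega_X \cong \calO_X$.

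The first blow-up resolves a trivial family of $A_1$ singularities. The exceptional divisor of the second is the conic bundle
\[ F = \{\zeta^2 = q\eta^2 + k\tau^2\} \longrightarrow Q, \qquad (\eta:\zeta:\tau) = (y:z:t). \]
It is a smooth Cartier divisor by the choice of $k$, so $X$ is smooth along it. The divisor of $t$ is the sum of $F$ and the strict transform $\{\tau = 0\}$ of $Y$. These meet transversely along the smooth elliptic curve $\zeta^2 = q\eta^2$. After shrinking $\Delta$, the other fibres are smooth, and $X \to \Delta$ is a semistable degeneration of K3 surfaces of Type II. Let $H$ be the pull-back of $\{x_1 = 0\}$. It is effective and nef with $H_t^2 = 2$, and it is flat because $\Gamma \not\subset \{x_1 = 0\}$. Since $\calY$ is normal and $\calO_{\calY}(1)$ is relatively ample, $X^c = \calY$.

For row III.2u, take a general sextic form $k(x_i)$ and let
\[ \calY = \{f_2 = t^ny,\ z^2 = y^2(y+q) + t^nk\}. \]
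Its fibres for small $t \neq 0$ are smooth double planes. By semistable reduction \cite{kkms} and the theorem of Kulikov and Persson-Pinkham \cite{kul,pp}, for a suitable $n$ there is a semistable model $X$ with $\omega_X \cong \calO_X$ that is bimeromorphic to $\calY$ and agrees with it over $t \neq 0$.

The normalisation $S$ of $Y$ is smooth apart from the $A_1$ point $P \notin E$, and $E$ is nodal, so $(S,E)$ is log canonical. By inversion of adjunction \cite{kaw}, the pair $(\calY,Y)$ is log canonical too, and hence $\calY$ has canonical singularities. Thus a generator of either $\omega_X$ or $\omega_{\calY}$ is holomorphic on the other model, so a single three-form generates both. This form vanishes on every divisor that is exceptional over the smooth threefold $X$, or over the terminal point $P \in \calY$, which has local equation $f_2 = t^n$. It follows that $Y$ is birational to a component of $X_0$, and that no component of $X_0$ has centre $P$ on $\calY$.

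A general linear form $x_1$ therefore vanishes identically on none of the centres of the components of $X_0$. Let $H \subset X$ be the strict transform of $\{x_1 = 0\}$, which is effective and flat. A meromorphic function has poles bounded by $mH$ on $X$ if and only if it has poles bounded by $m\{x_1 = 0\}$ on $\calY$: one direction holds because every prime divisor of $\calY$ appears on $X$, and the other by the choice of $x_1$. By \cite[Theorem 1(b)]{sb}, we can make $H$ nef by elementary modifications of $X$. These are isomorphisms in codimension one, so they do not change the spaces of functions just described. Assumption \ref{ass} then holds and $X^c = \calY$. As $E$ is singular, $X_0$ has Type III by Proposition \ref{poles}. \end{proof}

\end{document}
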